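# The Complexity of Stackelberg Routing in General Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Stackelberg routing, a leader routes an α fraction of the traffic and the rest routes selfishly. We answer two open questions about this model in general single-commodity networks.

First, for every fixed α we determine, up to constant factors, how well the leader's best strategy can be approximated in polynomial time unless P = NP. The answer is Θ(n) for convex piecewise-linear latencies on n vertices and Θ(p/log p) for polynomials of degree p. For affine latencies there is no approximation scheme. The O(n) bound comes from a new strategy that costs at most (n−1)/α times the social optimum.

Second, we show that inducing a target flow when the latencies are unknown takes $2^{\Theta(m)}$ equilibrium queries on networks with m edges, even for affine latencies. With tolls, polynomially many queries suffice. This resolves the open question of Bhaskar, Ligett, Schulman and Swamy.

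## 1. Introduction

### The model

An instance consists of a directed multigraph with n vertices and m edges, terminals s and t, a demand d > 0, and a fraction α ∈ (0,1). Each edge has a continuous, nonnegative, nondecreasing latency $\ell_e$. A *flow* is an s–t flow, and |g| is the value of g. The cost of a flow x is $C(x)=\sum_e x_e\ell_e(x_e)$. A *social optimum* is a cheapest flow of value d.

A *strategy* is a flow g with |g| ≤ αd. A *response* to g is a flow y of value d − |g| such that, with x = g + y,

$$\langle \ell(x),\,y'-y\rangle\ge 0\quad\text{for every flow } y' \text{ with } |y'|=|y|. \tag{1}$$

Equivalently, there are vertex potentials π such that every edge e = (v,w) satisfies

$$\pi(w)-\pi(v)\le \ell_e(x_e),\quad\text{with equality if } y_e>0. \tag{2}$$

We say that g *induces* x, and we call C(x) the cost of g. Write OPT for the least cost of a strategy.

It is standard that responses exist and can be found by convex programming. All responses to g give the same edge latencies, and hence the same cost. The response is unique if the latencies are strictly increasing. Requiring |g| = αd would change nothing, since the leader can take over a proportional share of y.

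### Previous results

**Finding a good strategy.** Stackelberg routing goes back to Korilis, Lazar and Orda [7]. On parallel links, Roughgarden [13] proved that computing OPT is NP-hard. He also showed there that his Largest Latency First (LLF) strategy costs at most 1/α times the social optimum, which is tight. Kumar and Marathe [9] gave an approximation scheme for parallel links. Swamy [17] proved the ratio 1 + 1/α for series-parallel networks.

In general networks, the empty strategy is within 4/3 of the social optimum for affine latencies [16]. It is within O(p/log p) for degree-p polynomials with nonnegative coefficients [14]. Refinements depending on α appear in [3, 6, 17]. For unrestricted latencies, Bonifaci, Harks and Schäfer [3] constructed networks in which every strategy costs Ω(n) times the social optimum. They also bounded the ratio of LLF in terms of the network size. To our knowledge, no upper bound linear in n was known.

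Lower bounds relative to the social optimum do not limit how well OPT can be approximated. Bhaskar, Ligett, Schulman and Swamy [2] note that "nothing stronger than NP-hardness is known for this problem", and prove hardness of approximation for a different objective. We know of no later improvement.

**Unknown latencies.** In the query model of [2], the algorithm knows the network, d, α and a target flow $f^*$, but not the latencies. It submits strategies and sees the responses. It must find a strategy inducing $f^*$ if one exists. With known latencies this task takes polynomial time [2, 5].

If the instrument is edge tolls, polynomially many queries suffice in every network [2]. Roth, Ullman and Wu [12] extended this to latencies of unknown functional form. For Stackelberg routing, [2] gives an m-query algorithm on series-parallel networks, and an exponential lower bound for the different task of testing whether two latency vectors are equivalent. The query complexity of inducing a target in general networks is left open there.

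### New results

**Theorem 1.** Every instance has a strategy that costs at most (n−1)/α times the social optimum. For convex piecewise-linear latencies with rational data, it can be computed in polynomial time.

For n = 2 this is Roughgarden's tight bound. For fixed α it matches the lower bound of [3] up to a constant factor.

**Theorem 2.** For every rational α ∈ (0,1) there is $c_\alpha>0$ such that, on acyclic networks, it is NP-hard to approximate OPT within a factor of

- **(a)** $c_\alpha n$, for convex latencies with at most two linear pieces;
- **(b)** $c_\alpha\, p/\log p$, for polynomials with nonnegative coefficients and degree at most p, for every sufficiently large fixed p;
- **(c)** $1+c_\alpha$, for affine latencies.

Part (a) matches Theorem 1, and part (b) matches the empty strategy. The cost of a given strategy can be evaluated to high accuracy by convex programming, so finding an approximately optimal strategy is equally hard.

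**Theorem 3.** For every integer B ≥ 1 there are $\alpha_B,c_B>0$ with the following property. For each rational $\alpha\in(0,\alpha_B]$ there are arbitrarily large acyclic networks, each with a target $f^*$ and a distribution over latency vectors, such that:

1. All latencies are affine and strictly increasing, with coefficients of O(log m) bits.
2. The target can always be induced by a strategy of value αd/B.
3. If a randomized algorithm makes at most Q queries, its output induces a flow x with $\|x-f^*\|_\infty\le 2\alpha d$ with probability at most $(Q+1)\,2^{-c_Bm}$.

So the lower bound holds with exact answers, with a constant fraction of the demand allowed as error, and with B times more controlled traffic than the target requires.

**Theorem 4.** For strictly increasing latencies, $2^m$ queries always suffice. For latencies $a_ex+b_e$ with known slopes $a_e>0$ and unknown intercepts, polynomial time and polynomially many queries suffice, given a bound on the encoding length.

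Thus the query complexity is $2^{\Theta(m)}$, and for affine latencies the obstacle is the unknown slopes.

The sections below are independent, and their notation is local.

## 2. A strategy with ratio (n−1)/α

We prove Theorem 1. Like LLF, our strategy gives the leader the traffic on expensive edges. Unlike LLF, it lets an auxiliary equilibrium choose the leader's routes. The cut argument is in the spirit of Roughgarden's bound on Braess's paradox [15].

Let o be a social optimum and put $c_e=\ell_e(o_e)$. Let L be the least nonnegative number with $\sum_{e:c_e>L}o_e\le\alpha d$. Put $R=\sum_e o_e(c_e-L)^+$. If L > 0, then $\sum_{e:c_e\ge L}o_e>\alpha d$ by minimality. In all cases, therefore,

$$C(o)\ge \alpha dL+R. \tag{3}$$

Define nondecreasing, left-continuous functions

$$\hat\ell_e(z)=\begin{cases}\min\{\ell_e(z),L\},& z\le o_e,\\ \ell_e(z),& z>o_e.\end{cases}$$

Let x minimize the convex function $\sum_e\int_0^{x_e}\hat\ell_e$ over flows of value d. Cancelling cycles does not increase this function, so we take x acyclic. By the optimality conditions there are potentials π whose differences $\delta_e=\pi(w)-\pi(v)$, for e = (v,w), satisfy

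$$\delta_e\le\hat\ell_e(x_e+),\qquad\text{and}\qquad \delta_e\ge\hat\ell_e(x_e)\ \text{ if }x_e>0. \tag{4}$$

Here $\hat\ell_e(x_e+)$ is the right limit.

**Claim.** We can choose π with π(t) − π(s) ≤ (n−1)L.

*Proof.* Suppose two consecutive values of π differ by more than L. Let U be the set of vertices below this gap. An edge entering U has $\delta_e<0$, so $x_e=0\le o_e$. An edge leaving U has $\delta_e>L$, so $x_e\ge o_e$. Since x − o is a circulation, $x_e=o_e$ on every edge leaving U.

Lower all potentials outside U equally until the gap is L. Entering edges still have $\delta_e\le0$ and $x_e=0$. On leaving edges, $\delta_e$ decreases but stays at least $L\ge\hat\ell_e(o_e)$. So (4) still holds. Repeat for each gap. ∎

Call e *truncated* if $x_e\le o_e$ and $\ell_e(x_e)>L$. Such an edge has $c_e>L$, so the loads of the truncated edges sum to at most αd. Decompose x into paths. Let g consist of the paths containing a truncated edge, and let y = x − g. Then |g| ≤ αd.

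By (4), $\delta_e\le\ell_e(x_e)$ on every edge, with equality on every untruncated edge that carries flow. Hence y satisfies (2), and g induces x. A truncated edge that carries flow has $\delta_e\ge L$, so $\ell_e(x_e)-\delta_e\le c_e-L$. Using (3),

$$C(x)=d\,(\pi(t)-\pi(s))+\sum_e x_e\bigl(\ell_e(x_e)-\delta_e\bigr)\le (n-1)dL+R\le\frac{n-1}{\alpha}\,C(o).$$

For convex piecewise-linear latencies, both o and x minimize separable convex piecewise-quadratic functions. Splitting variables at the breakpoints gives convex quadratic programs, which can be solved exactly in polynomial time [8]. This proves Theorem 1. ∎

## 3. Matching hardness

We prove Theorem 2(a) and (b) with one reduction from vertex cover. Each vertex becomes a path, and the leader chooses which paths to occupy completely. An uncovered edge draws selfish traffic into a bottleneck on a heavily used highway. The use of shortcuts into a chain of bottlenecks to amplify cost follows [3].

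Fix α. Constants in this section may depend on α.

### The source problem

By [10] and the PCP theorem [1], there are constants D and η > 0 for which the following is NP-hard. Given a graph H with N vertices and maximum degree at most D, and an integer K ≤ N, distinguish these cases:

- **Yes:** H has a vertex cover of size K.
- **No:** every vertex cover has size at least K + ηN.

We may assume K ≥ (1+α)N/2. To arrange this, fix r with (r−1)/r > (1+α)/2 and add O(N) disjoint r-cliques, raising K by r−1 for each. Only the constants D and η change. We take η rational and at most 1.

**Lemma 5.** Let 4D(D+1) ≤ k ≤ N. In polynomial time we can label the two endpoints of each edge *first* and *second*, and partition the edges into matchings $M_1,\dots,M_k$, such that:

- each matching has at most 2DN/k edges (it may be empty);
- for every vertex, the matchings in which it is first precede those in which it is second.

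*Proof.* Properly color the vertices with D+1 colors and the edges with 2D colors, greedily. The endpoint with the larger color is first. Group the edges by the pair (color of the second endpoint, color of the edge), in lexicographic order. This gives at most 2D(D+1) matchings with the required ordering.

Cut each into pieces of size ⌈DN/k⌉ and at most one smaller piece. There are at most k/2 + 2D(D+1) ≤ k pieces. ∎

### The network

Fix k as in Lemma 5. Put γ = αη/36 and ε = γ/k. We use a latency function λ and a number ξ ∈ (0,ε], specified later, with

$$\lambda(1)=1,\qquad 4D+1\le\lambda(1+\xi)\le e^{4D},\qquad \lambda(1+\varepsilon)\ge k^2/\varepsilon. \tag{5}$$

Set d = K(1+ξ)/α and u = d − N − Kξ. Then

$$N\le d\le 2N/\alpha,\qquad u\ge K/\alpha-N\ge\frac{1-\alpha}{2\alpha}N.$$

**Wires.** Each vertex v of H has a path

$$s\to v_1^-\to v_1^+\to v_2^-\to\cdots\to v_{2D}^+\to t.$$

The edges $v_i^-\to v_i^+$ are *segments*, with constant latency 1. The other edges are *links*, with latency λ(x).

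Assign the edges of H at v to distinct segments of this wire, in the order of their matchings. Use positions 1,…,D when v is first, and positions D+1,…,2D when v is second.

**Highway.** There is one more path,

$$s\to a_1\to b_1\to a_2\to\cdots\to b_k\to t.$$

Each *bottleneck* $a_j\to b_j$ has latency λ(x/u)/k. The first and last edges have latency 2D. The remaining edges have latency 0.

**Shortcuts.** Consider an edge of $M_j$ with first endpoint v and second endpoint w. Let its segments be $v^-\to v^+$ and $w^-\to w^+$. Add three edges of latency 0:

$$w^-\to a_j,\qquad v^-\to w^+,\qquad b_j\to v^+.$$

The network is acyclic. For j = 1,…,k in turn, list the tails of the segments of $M_j$, then $a_j,b_j$, then the heads of those segments. Inserting s, t and the unassigned segments gives a topological order.

### Yes instances have cost O(N)

Let S be a vertex cover of size K. The leader sends 1+ξ along each wire of S, for a total of αd. Let y send 1 along every other wire and u along the highway. Set π(s) = 0, π(t) = 4D+1, and

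- $\pi(v_i^-)=2i-1$ and $\pi(v_i^+)=2i$ for v ∉ S;
- $\pi(v_i^-)=4D+1$ and $\pi(v_i^+)=0$ for v ∈ S;
- $\pi(a_j)=2D+(j-1)/k$ and $\pi(b_j)=2D+j/k$.

Condition (2) holds with equality on the edges used by y. It holds on the wires of S by (5). For the shortcuts, we have $\pi(w^-)\ge2D+1\ge\pi(a_j)$ and $\pi(b_j)\ge 2D\ge\pi(v^+)$. Also $\pi(v^-)\ge\pi(w^+)$, because v or w lies in S.

So y is a response. By (5), each wire and the highway has latency O(1). The cost is O(N).

### No instances have cost Ω(kN)

Take any strategy g, a response y, and x = g + y. We may assume C(x) ≤ kN.

**Step 1: overloads are small.** Give each link nominal capacity 1 and each bottleneck nominal capacity u. A *barrier* consists of one link from each wire and one bottleneck. Its total capacity is N + u ≤ d. For every barrier,

$$\sum_{e\in\text{barrier}}(x_e-\mathrm{cap}_e)^+\le2\varepsilon d. \tag{6}$$

Indeed, edges with $x_e\le(1+\varepsilon)\mathrm{cap}_e$ contribute at most εd. The others have latency at least k/ε, so their total load is at most εN ≤ εd.

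**Step 2: the shortcuts carry little flow.** For each j we define three vertex sets. Each contains s, the highway up to $a_j$, and an initial part of each wire that ends just before a link. Each contains all segments of $M_1,\dots,M_{j-1}$ and no segment of $M_{j+1},\dots,M_k$. Of the segments of $M_j$, the three sets contain, respectively:

1. none;
2. exactly those on second endpoints;
3. all.

These sets exist because each wire has at most one segment of $M_j$, and its segments appear in matching order.

No shortcut leaves any of these sets, so the edges leaving each set form a barrier. The net outflow is d, so by (6) the flow entering each set is at most 2εd. The shortcuts $w^-\to a_j$, $v^-\to w^+$ and $b_j\to v^+$ of $M_j$ enter the first, second and third set, respectively. Hence the total load on all shortcuts is at most 6kεd.

**Step 3: the leader occupies few wires.** Fix path decompositions of g and y. A path with no shortcut is a wire or the highway. For such a path P, let $z_P$ be its total weight in the two decompositions. Let $\mathrm{cap}_P$ be 1 for a wire and u for the highway.

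Step 2 gives $\sum_P z_P\ge d-6k\varepsilon d$, and (6) gives $\sum_P(z_P-\mathrm{cap}_P)^+\le2\varepsilon d$. Since $\sum_P\mathrm{cap}_P\le d$,

$$\sum_P(\mathrm{cap}_P-z_P)^+\le 8k\varepsilon d.$$

Let S be the set of vertices whose wires have weight zero in the decomposition of y. On those wires $z_P$ is entirely leader flow. Therefore

$$|S|\le K(1+\xi)+8k\varepsilon d\le K+9\gamma d\le K+\eta N/2.$$

**Step 4: uncovered edges congest the highway.** At least ηN/2 edges of H have no endpoint in S, since adding one endpoint of each to S gives a vertex cover. These edges meet at least ηk/(4D) of the matchings.

Take such an edge in $M_j$. Both its segments carry selfish flow, so (2) gives

$$\pi(b_j)\ge\pi(v^+)=\pi(v^-)+1\ge\pi(w^+)+1=\pi(w^-)+2\ge\pi(a_j)+2.$$

Bottleneck j thus has latency at least 2. Its latency at load u is 1/k, so its load exceeds u. Summing over these bottlenecks,

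$$C(x)\ge 2u\cdot\frac{\eta k}{4D}=\Omega(kN).$$

### Choosing the parameters

The two cases differ by a factor Ω(k). Instances with bounded N can be solved directly, so we may assume N is large.

For (a), take k = N and λ(z) = max{1, 1+A(z−1)}, where $A=\lceil4Dk^2/\varepsilon^2\rceil$. Take ξ = 4D/A. Then ξ ≤ ε and (5) holds. The network has n = 4DN + 2k + 2 = Θ(k) vertices.

For (b), take $\lambda(z)=z^p$, $k=\lfloor\gamma p/(4\log_2p)\rfloor$ and ξ = 4D/p. For large p we have k ≥ 4D(D+1) and ξ ≤ ε. Condition (5) holds because

$$1+4D\le(1+4D/p)^p\le e^{4D},\qquad (1+\varepsilon)^p\ge2^{\varepsilon p}\ge p^4\ge k^2/\varepsilon.$$

This proves Theorem 2(a) and (b). ∎

## 4. Affine latencies

We prove Theorem 2(c). Affine latencies cannot act as capacities, so we use a different reduction.

An instance of bounded 3-dimensional matching has 3q elements and M triples. Each element i lies in deg(i) triples, where 1 ≤ deg(i) ≤ D. Thus q ≤ M ≤ Dq. Petrank [11] proved that, for some constants D and η ∈ (0,1), it is NP-hard to distinguish instances with q disjoint triples from instances with at most (1−η)q disjoint triples.

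### The network

Fix an integer Λ ≥ max{1/α, 12(D+1)/η}. A small rational constant δ ∈ (0,1/2] is chosen last. Constants hidden in O(·) do not depend on δ.

The vertices are s, t, the elements and the triples. The table lists the edges and a reference flow o.

| Edge | $o_e$ |
|---|---|
| *special* edge s → i, for each element i | 1 |
| its parallel *partner* | (Λ+1)deg(i) − 1 |
| i → τ, for each triple τ containing i | Λ + 1 |
| *special* edge τ → t, for each triple τ | 3 |
| its parallel *partner* | 3Λ |
| *direct* edge s → t | P |

The three layers carry $d_0=3M(\Lambda+1)$. We set $P=(\alpha d_0-3q)/(1-\alpha)>0$ and $d=d_0+P$, so that αd = P + 3q.

A special edge has latency $(1-\delta)x/o_e+2\delta$. The direct edge has latency 6. Every other edge has latency $x/o_e$. Write $a_e$ for the slope of edge e.

At o, the derivative of $x\ell_e(x)$ is 6 on the direct edge and 2 on all other edges. It therefore sums to 6 along every s–t path. Hence every flow x = o + Δ of value d satisfies

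$$C(x)=C(o)+\mathcal E,\qquad\text{where }\ \mathcal E=\sum_e a_e\Delta_e^2.$$

Also C(o) = O(q).

### Yes instances

The leader sends P on the direct edge. It also sends one unit through the special edge of each element, and on through the special edge of that element's matched triple. This strategy g has value αd, and g ≤ o.

Apply (1) with y′ = o − g to get

$$\mathcal E\le-\langle\ell(o),\Delta\rangle=-\delta\sum_{e\text{ special}}\Delta_e-3\Delta_{\rm direct}.$$

We have $\Delta_e\ge0$ wherever $g_e=o_e$. So only the special edges of the M − q unmatched triples can contribute positively on the right. By Cauchy–Schwarz, $\mathcal E\le\delta\sqrt{\mathcal E\cdot3(M-q)/(1-\delta)}$. For small δ this gives

$$\mathcal E\le\frac{3(M-q)\delta^2}{1-\delta}\le\delta^2\bigl(3(M-q)+\eta q/4\bigr). \tag{7}$$

### No instances

We show that every strategy has

$$\mathcal E\ge\delta^2\bigl(3(M-q)+\eta q/2\bigr). \tag{8}$$

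We may assume $\mathcal E\le3M\delta^2$. Over the three layers, $\sum_e1/a_e=O(q)$. Cauchy–Schwarz, together with flow conservation for the direct edge, then gives $\rho:=\|\Delta\|_1=O(\delta q)$.

Since $a_eo_e\le1$, the sum of $o_e\ell_e(x_e)$ over the three layers is at most $(3+2\delta)d_0+\rho$. For small δ this is less than $6d_0$, so some path has latency below 6. The direct edge therefore carries only leader flow. The leader thus sends at most 3q + ρ through the layers.

Let I and J be the sets of elements and of triples whose special edges carry no selfish flow. Consider the special edges of J and those of $I\setminus\bigcup J$. No path uses two of them. Hence

$$3|J|+\Bigl|I\setminus\bigcup J\Bigr|\le3q+2\rho.$$

Every triple of J meets a fixed maximal matching within J, so $|\bigcup J|\le2|J|+(1-\eta)q$. It follows that |I| + |J| ≤ (4−η)q + 2ρ. Also 2|J| ≤ 2q + 2ρ.

Let U be the set of special edges that carry selfish flow. Adding the last two bounds gives

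$$o(U)=3q+3M-|I|-3|J|\ge3(M-q)+\eta q-4\rho.$$

An edge e ∈ U is no slower than its partner e′. Thus $\delta\le a_{e'}\Delta_{e'}-a_e\Delta_e$. Since $o_{e'}\ge\Lambda o_e$, Cauchy–Schwarz gives

$$a_e\Delta_e^2+a_{e'}\Delta_{e'}^2\ge\frac{\delta^2}{a_e+a_{e'}}\ge\delta^2o_e(1-1/\Lambda).$$

Sum over U. The choice of Λ gives o(U)/Λ ≤ ηq/4, and for small δ we have 4ρ ≤ ηq/4. This proves (8).

The bounds (7) and (8) differ by ηδ²q/4, while Yes instances have cost O(q). This proves Theorem 2(c). ∎

## 5. An exponential query lower bound

We prove Theorem 3.

The network is a chain of gadgets in parallel with a bypass edge. The target requires selfish traffic to use the bypass. Each gadget has several blocks, one of which is secret. The chain becomes slow enough only if the leader loads many of the secret blocks. Until then, the response is exactly independent of the secrets.

The secrets are encoded in the slopes of edges in series, because the flow through such edges does not reveal their slopes. The leader controls these edges through connectors that run backward along the series. To make the network acyclic, we use several copies of the series and couple them symmetrically. The symmetry ensures that the split of traffic among the copies reveals nothing either.

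### The network

Put

$$c=2B+2,\qquad T=2c+1,\qquad r=16B,\qquad F=3B+3=3c/2.$$

A gadget has terminals s′ and t′ and the following parts.

**Lanes.** For τ = 1,…,T, lane τ is a path

$$s'\to(\tau,0)\to(\tau,1)\to\cdots\to(\tau,3r)\to t'.$$

Its first and last edges are *end edges*. The vertices (τ,i) form *column* i. The edges (τ,i−1) → (τ,i) form *step* i. For j = 1,…,r, *block* j consists of the *middle* step 3j−1 and the *guard* steps 3j−2 and 3j.

**Connectors.** For each *slot* τ = 1,…,2c and each block j, there is a *connector*. This is an edge between two new vertices, its *tail port* and its *head port*. Each port is associated with a column:

- for τ ≤ c, the tail has column 3j−1 and the head has column 3j−3;
- for τ > c, the tail has column 3j and the head has column 3j−2.

The connector *spans* the two steps between these columns. So each guard step is spanned by c connectors, and each middle step by 2c.

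**Spokes.** A port of slot τ with column i is joined to all T vertices (τ′,i). The edge points into the port if τ′ ≤ τ, and out of the port if τ′ > τ.

Call all these edges except the connectors *ordinary*. Join N gadgets in series from s to t, and add a *bypass* edge s → t. Then m = Θ(N), with constants depending on B.

A topological order of a gadget is s′, lane 1, the tail ports of slot 1, its head ports, lane 2, and so on. **A path uses at most one connector from each slot of each gadget.**

For each block j there is an s′–t′ path $Z_j$ that uses all 2c connectors of block j and no others. It follows lane τ to the tail column, crosses the connector of slot τ, and continues in lane τ+1 from the head column. This is possible because both head columns of a block precede both tail columns.

### The target

Let d = B/α, so the leader's budget is B. Every ordinary edge lies on an s′–t′ path of ordinary edges. If α is small enough in terms of B, there is therefore an s′–t′ flow of value d − F − r that uses only ordinary edges and puts at least 3B on each of them. Fix a rational such flow.

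In each gadget, $f^*$ is this flow plus one unit on each of $Z_1,\dots,Z_r$. On the bypass, $f^*=F$. Note that $f_e^*=1$ on every connector.

### The latencies

In each gadget choose one *secret* block, uniformly and independently. Put

$$W=3F+3r(c+2)(F+2cB).$$

Step i has weight $w_i=c+2$ if it is a guard, $w_i=W$ if it is the secret middle step, and $w_i=1$ otherwise. The slope $a_e$ is $Tw_i$ on step i, T on spokes and end edges, and 1 on connectors and the bypass.

Let $\sigma_e=cW$ on the connectors of secret blocks, and $\sigma_e=0$ elsewhere. Let π(v) be ⌈TWd⌉ times the position of v in a topological order. For e = (v,v′), define

$$\ell_e(x)=\pi(v')-\pi(v)+\sigma_e+a_e(x-f^*_e).$$

The intercepts are nonnegative, since $a_ef^*_e\le TWd$. This gives item 1 of the theorem.

For item 2, let g send one unit along the path $Z_j$ of the secret block in every gadget. Then $f^*-g$ is a flow that uses only edges with $\sigma_e=0$. The potentials π satisfy (2) at $f^*$. So g induces $f^*$, and |g| = 1 = αd/B.

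### A response that ignores the secrets

For a strategy g, let $k_{h,j}$ be the sum of $g_e$ over the connectors of block j in gadget h. Each of the 2c slots carries at most B units of leader flow, so

$$\sum_{j=1}^r k_{h,j}\le2cB. \tag{9}$$

Let $z_h$ be the secret block of gadget h.

**Lemma 6.** For every strategy g there is a flow $y^0(g)$, independent of the secrets, that is the response to g whenever

$$\sum_{h=1}^N k_{h,z_h}\le cN/4. \tag{10}$$

*Proof.* Put $u=F-g_{\rm bypass}$, so that c+1 ≤ u ≤ F. For a connector e, put $\kappa_e=1-g_e\in[1-B,1]$. In each gadget, put

$$J_i=u-\sum_{e\text{ spans step }i}\kappa_e.$$

Then $|J_i|\le F+2cB$. For block j of gadget h we also have $J_{\rm middle}=u-2c+k_{h,j}$, and

$$J_{\rm guard}\ge1,\qquad 1-c\le J_{\rm middle}\le k_{h,j}-c/2. \tag{11}$$

**The flow.** Define Δ as follows.

| Edge | Value of Δ |
|---|---|
| bypass | $-u$ |
| connector e | $-\kappa_e$ |
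| end edge | $u/T$ |
| edge of step i | $J_i/T$ |
| spoke at the tail port of e | $\kappa_e/T$ if it leaves the port, otherwise $-\kappa_e/T$ |
| spoke at the head port of e | $\kappa_e/T$ if it enters the port, otherwise $-\kappa_e/T$ |

This is a circulation. At a port, the T spokes balance the connector. At a gadget terminal, the end edges balance each other or the bypass. At a vertex of column i, conservation is the identity

$$J_{i+1}-J_i=\sum_{e:\text{ tail column }i}\kappa_e-\sum_{e:\text{ head column }i}\kappa_e,$$

where $J_0=J_{3r+1}=u$.

Set $x=f^*+\Delta$ and $y^0(g)=x-g$. This vector vanishes on the connectors and the bypass. On an ordinary edge, $|\Delta_e|\le(F+2cB)/T\le2B$, while $f^*_e\ge3B$ and $g_e\le B$. So $y^0(g)$ is a nonnegative flow of value d − |g|. It does not depend on the secrets.

**The potentials.** Define φ along the chain, starting from φ(s) = 0. It is constant on each column. It rises by u across each end edge and by $w_iJ_i$ across step i. The tail port of e gets the value of its column minus $\kappa_e$. The head port gets the value of its column plus $\kappa_e$.

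Every ordinary edge e = (v,v′) then satisfies $\varphi(v')-\varphi(v)=a_e\Delta_e$. So π + φ satisfies (2) with equality on ordinary edges. It remains to show that the slack

$$\sigma_e+a_e\Delta_e+\varphi(v)-\varphi(v')$$

is nonnegative on the connectors and the bypass.

**Connectors.** The slack of a connector equals

$$\sigma_e-3\kappa_e+(c+2)J_{\rm guard}+w_{\rm middle}J_{\rm middle}.$$

By (11), outside the secret block this is at least −3 + (c+2) + (1−c) = 0. In the secret block it is at least cW − 3 + (c+2) + W(1−c) > 0.

**The bypass.** Let $\theta_h=2u+\sum_iw_iJ_i$ be the rise of φ across gadget h. In $F+\theta_h$, the terms other than the secret middle step sum to at most W, by the definition of W. Using (11) and c ≥ 4,

$$F+\theta_h\le W+W(k_{h,z_h}-c/2)\le W(k_{h,z_h}-c/4).$$

Under (10), the slack of the bypass is therefore

$$-u-\sum_h\theta_h\ \ge\ -\sum_h(F+\theta_h)\ \ge\ 0.$$

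Thus $y^0(g)$ is a response. It is the only one, since all slopes are positive. ∎

### Proof of item 3

Fix a strategy g independently of the secrets, and put $X_h=k_{h,z_h}/(2cB)$. The $X_h$ are independent. By (9), they lie in [0,1] and have mean at most 1/r. Condition (10) says that $\sum_hX_h\le2N/r$. Since $2^X\le1+X$ on [0,1], Markov's inequality gives

$$\Pr[(10)\text{ fails}]\le(1+1/r)^N\,2^{-2N/r}\le(e/4)^{N/r}.$$

Fix the algorithm's random bits, and run it with the answers $y^0(\cdot)$. This produces at most Q queries and one output strategy, all independent of the secrets. Except with probability $(Q+1)(e/4)^{N/r}$, all of them satisfy (10).

In that event Lemma 6 shows, by induction on the queries, that the real execution equals this one. It also shows that the output induces no selfish flow on the bypass. The bypass then carries at most B, while its target is 3B+3. The error exceeds 2B = 2αd. Since m = Θ(N), Theorem 3 follows. ∎

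**Remark.** One can also read the model of [2] as fixing the selfish volume at (1−α)d, even when |g| < αd. The proof covers that reading. Take $u=F-g_{\rm bypass}-(B-|g|)$, which still lies in [c+1, F], and take $\Delta_{\rm bypass}=g_{\rm bypass}-F\ge-F$. All the estimates in Lemma 6 still hold. The target is then induced by a strategy of value exactly αd.

## 6. Upper bounds on the number of queries

We prove Theorem 4. Let $\mathcal H$ be the polytope of flows $h\le f^*$ of value (1−α)d. Let $\mathcal H^*$ consist of those $h\in\mathcal H$ for which $f^*-h$ induces $f^*$. The target can be induced exactly when $\mathcal H^*$ is nonempty.

By (1), a flow $h\in\mathcal H$ lies in $\mathcal H^*$ exactly when it minimizes $\langle\ell(f^*),\cdot\rangle$ among all flows of its value. By complementary slackness, there is an edge set S such that $\mathcal H^*$ consists of the members of $\mathcal H$ supported on S.

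For each of the $2^m$ candidates for S, choose a member h of $\mathcal H$ supported on it, if there is one, and query $f^*-h$. This proves the first statement.

Now suppose the slopes are known. As in [2], we use the ellipsoid method, but we run it over flows. We need a separation oracle for $\mathcal H^*$.

If $h\notin\mathcal H$, return a violated constraint of $\mathcal H$. Otherwise query $f^*-h$ and let y be the response. If y = h, then $h\in\mathcal H^*$. If not, put $x=f^*+y-h$. For every $h'\in\mathcal H^*$, condition (1) gives

$$\langle\ell(x),h'-y\rangle\ge0\qquad\text{and}\qquad\langle\ell(f^*),y-h'\rangle\ge0.$$

Adding these cancels the unknown intercepts:

$$\sum_e a_e(y_e-h_e)(h'_e-y_e)\ge0.$$

This inequality fails at h′ = h, so it separates h from $\mathcal H^*$.

The response y is the unique solution of a rational convex quadratic program, so it has polynomial encoding length. The constraints defining $\mathcal H^*$ also have polynomial encoding length. Given such a polytope and separation oracle, the ellipsoid method finds a point or proves emptiness in polynomial time, even if the polytope is not full-dimensional [4, Chapter 6]. ∎

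## 7. Remaining questions

The constants in Theorem 2 depend on α, and we have not determined the best approximation constant for affine latencies. Theorem 3 applies to every sufficiently small constant α. We do not know whether the query complexity remains exponential when the leader controls most of the traffic.
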